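\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\G}{\mathbf G}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theostar}{Theorem}
\numberwithin{equation}{section}

\title[Topological complexity without the height gap]
{Topological complexity of arithmetic manifolds without the height gap theorem}
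\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Fr\k{a}czyk, Hurtado
and Raimbault, conjectured by Gelander, that a closed arithmetic locally
symmetric manifold has the homotopy type of a simplicial complex with bounded
degrees and of size at most linear in the volume. Breuillard's height gap
theorem is replaced by the inequality $\|PQ-QP\|\le 1/2$ for orthogonal
projections, and the spectral gap by a gradient flow. The only Diophantine
input is that the norm of a non-zero algebraic integer is a non-zero integer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Volume and topology}
Let $X$ be a symmetric space of non-compact type, let $G$ be the identity
component of $\Isom(X)$, with Lie algebra $\fg$, and let $n=\dim G$. By an
arithmetic manifold we mean a quotient $\Gamma\bs X$, where
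$\Gamma\subset\Isom(X)$ is a torsion-free lattice and $\Gamma\cap G$ is
arithmetic. We do not ask that $\Gamma$ be irreducible.

Gelander \cite{Gelander} conjectured that the homotopy type of such a manifold
can be described with a number of simplices proportional to its volume, and
proved this in the non-compact case. For closed manifolds the obstacle is that
very short geodesics cannot be excluded without progress on Lehmer's problem.
Gelander and Vollrath \cite{GV} obtained a weaker bound from Dobrowolski's
theorem \cite{Dobrowolski}, and Fr\k{a}czyk \cite{Fraczyk} proved the
conjecture for arithmetic hyperbolic $3$-manifolds using the trace formula.
The general case is the main theorem of Fr\k{a}czyk, Hurtado and Raimbault
\cite{FHR}, of which we give a new proof.

\begin{theostar}[Fr\k{a}czyk--Hurtado--Raimbault]\label{main}
For each $X$ there exist $A,B>0$ for which the following holds. Any closed
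arithmetic manifold $M=\Gamma\bs X$ has the homotopy type of a simplicial
complex that has no more than $A\vol(M)$ simplices, and no more than $B$
simplices at each vertex.
\end{theostar}

The proof in \cite{FHR} shows that the thin part of $M$ fills a proportion of
the volume which is exponentially small in the degree $D$ of the trace field.
To see this, one enlarges the tubes that make up the thin part to a scale
comparable to $D$, and proves that they grow exponentially while overlapping
little. The overlap is controlled by an arithmetic Margulis lemma, deduced
from Breuillard's height gap theorem \cite{Breuillard}, and then by a count in
virtually abelian groups which uses the flat torus theorem and theorems of
Jordan, Bieberbach, Minkowski and Dobrowolski. The growth comes from a uniform
spectral gap, which rests on property (T) and, in rank one, on critical
exponents. Chen, Hurtado and Lee \cite{CHL} have shortened the proof of the
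height gap theorem, using almost laws in compact groups, dominance of word
maps and escape from subvarieties. A shorter treatment of the thin part is
given in \cite{FHR2}, but it is not quantitative, and Theorem \ref{main}
requires a rate.

We keep the plan of \cite{FHR}, and prove both the overlap bound and the
growth by direct computation. None of the results just listed is used, nor is
the classical Margulis lemma. We take for granted only the basic structure of
symmetric spaces and arithmetic lattices, recalled in Section \ref{s:prelim},
and the nerve theorem.

\subsection{Arithmetic commutation lemma}
Let $\Gamma\subset G$ be a uniform irreducible arithmetic lattice with trace
field $k$, and put $D=[k:\QQ]$. The eigenvalues of $\gamma\in\Gamma$ are taken
in the adjoint representation of the $k$-group defining $\Gamma$ (see
\ref{s:lattices}). Fix an integer $J\ge2$, depending only on $n$, so large that
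\begin{equation}\label{J}
2^{-J(J-1)/2}\,J^{nJ}\le 1/2 .
\end{equation}
We call $\gamma$ \emph{tame} if no quotient of two distinct eigenvalues of
$\gamma$ is a root of unity of order less than $J$. This is a weak form of
Borel's neatness, and every element has a tame power with bounded exponent.
The next statement takes the place of the arithmetic Margulis lemma.

\begin{theostar}\label{commute}
There is $\eps>0$, depending only on $n$, such that if $\eps D\ge1$ then any
two tame elements of $\Gamma$ which move a point $x\in X$ by at most $\eps D$
commute.
\end{theostar}

We attach a tube to each fixed space $\ker(a-1)\subset\fg$ of a tame element
$a\neq1$, rather than to each element. Commuting diagonalizable operators on
$\fg_\CC$ have at most $2^n$ fixed spaces between them, so Theorem
\ref{commute} bounds the overlap by $2^n$ and there is nothing left to count.
For $M=\Gamma\bs X$, let $M_{<R}$ be the image in $M$ of the set of points
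moved by less than $R$ by some element of $\Gamma$ of infinite order.

\begin{theostar}\label{thin}
There are $c,C>0$, depending only on $X$, such that for all $R\ge1$
\[
\vol(M_{<R})\le 2^n e^{CR-cD}\vol(M).
\]
\end{theostar}

The growth of the tubes is a special case of the following fact, which
involves no arithmetic. For $T\subset X$ we write $T^{+t}$ for the union of
the closed balls of radius $t$ centered in $T$.

\begin{theostar}\label{growth}
There is $\delta>0$, depending only on $X$, with the following property. If a
discrete subgroup $\Lambda\subset G$ preserves a subspace $\fz\subset\fg$
which is not an ideal, then
\[
\vol(\Lambda\bs T^{+t})\ge e^{\delta t}\vol(\Lambda\bs T)
\]
for every $\Lambda$-invariant open set $T\subset X$ and every $t>0$.
\end{theostar}

\subsection*{Remarks}
Theorem \ref{thin} is a version of the thin part estimate of \cite{FHR}. That
estimate also covers elements of finite order; we do not reprove this case, or
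the arithmetic Margulis lemma itself, as Theorem \ref{main} needs neither. The
covering argument in Section \ref{s:nerve} is that of
\cite{Gelander,Fraczyk,FHR}.

Several other ideas are borrowed. Taking the norm of an expression which is
small on all pairs of unitary matrices is the method of \cite{CHL}, where the
expression comes from an almost law. We use a commutator of spectral
projections instead, whose vanishing gives commutativity at once. Its
denominator is a product of differences of eigenvalues. Such differences are
handled in \cite{Breuillard,Fraczyk} by Bilu's equidistribution theorem, and
here by a Vandermonde determinant, a familiar tool in the study of algebraic
numbers close to $1$ (see \cite{Amoroso}). Proposition \ref{systole} is much
weaker than what follows from \cite{Dobrowolski}, and its proof is a
pigeonhole argument of the kind used by Loher and Masser \cite{LM}. The proof
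of Theorem \ref{growth} combines an infinitesimal form of the expansion of
vectors used by Eskin and Margulis \cite{EM} with the classical passage from a
lower bound on a Laplacian to an isoperimetric inequality \cite{Yau}.

\section{Preliminaries on arithmetic lattices}\label{s:prelim}

\subsection{Symmetric spaces}
The group $G$ is semisimple, with trivial center and no compact factors. We
identify it with its adjoint image in $\GL(\fg)$. Write $X=G/K$, and let
$\fg=\mathfrak k\oplus\fp$ be the Cartan decomposition, so that
$\mathfrak k=[\fp,\fp]$. We give $X$ the metric defined by the Killing form,
with distance $d$; another invariant metric would only multiply volumes by a
constant.

For the usual inner product on $\fg$, the group $K$ acts orthogonally, and
$Z\in\fp$ acts as a symmetric operator of norm at most $|Z|$. An element
$g\in\exp(Z)K$ thus has operator norm at most $e^{|Z|}=e^{d(K,gK)}$. By
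conjugation, each $x\in X$ gives a norm on $\fg_\CC$ for which
\begin{equation}\label{norm}
\|g\|_x\le e^{d(x,gx)}\qquad\text{for all }g\in G.
\end{equation}

\subsection{Arithmetic lattices}\label{s:lattices}
For the following standard material see \cite[Chapters 4 and 5]{Morris}, and
\cite[\S1]{BP} or \cite{Vinberg} for the fact that in an adjoint group one
need not pass to a subgroup of finite index.

Given a uniform arithmetic lattice in $G$, there is a decomposition
$G=G_1\times\dots\times G_l$ such that its projections $\Gamma_i\subset G_i$
are uniform irreducible arithmetic lattices, and it has finite index in
$\Gamma_1\times\dots\times\Gamma_l$.

Let $\Gamma\subset G$ be uniform, irreducible and arithmetic. Then there are a
number field $k$ (the trace field), an absolutely simple adjoint $k$-group
$\G$ and an isomorphism $\G(k\otimes_\QQ\RR)^\circ\simeq G\times U$, with $U$
compact, such that projection to $G$ identifies an arithmetic subgroup of
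$\G(k)$ with $\Gamma$. In particular $\Gamma$ acts faithfully on the $k$-Lie
algebra $\fh$ of $\G$, preserving an $\fo_k$-lattice. Since $\Gamma$ is
uniform, its elements are diagonalizable over $\overline k$.

The algebra $\fh\otimes_\QQ\CC$ is the sum of the simple ideals
$\fh_\sigma=\fh\otimes_{k,\sigma}\CC$, indexed by the $D$ embeddings
$\sigma\colon k\to\CC$. We call $\sigma$ \emph{non-compact} if
$\fh_\sigma\subset\fg_\CC$, and \emph{compact} otherwise. There is at least
one non-compact embedding and there are at most $n$, and $\dim_k\fh\le n$. We
will use three consequences of this description.
\begin{enumerate}
\item[(a)] A linear combination of elements of $\Gamma$ whose coefficients are
algebraic integers has algebraic integers as eigenvalues on
$\fh\otimes_k\overline k$. In particular, the eigenvalues of elements of
$\Gamma$ are units.
\item[(b)] If $\sigma$ is compact then $\Gamma$ acts on $\fh_\sigma$ through
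$U$, hence unitarily for some inner product.
\item[(c)] If $\sigma$ is non-compact then the bound \eqref{norm} holds for
the action of $\Gamma$ on $\fh_\sigma$.
\end{enumerate}

\subsection{Minimal displacement}
Let $V(t_1,\dots,t_s)=\prod_{i<j}(t_j-t_i)$ be the Vandermonde determinant.
By Hadamard's inequality and homogeneity,
\begin{equation}\label{hadamard}
|V(t_1,\dots,t_s)|\le s^{s/2}\bigl(\max_i|t_i|\bigr)^{\binom s2}.
\end{equation}

\begin{proposition}\label{systole}
There is $c_0>0$, depending only on $n$, such that
$d(x,\gamma x)\ge c_0D^{-3}$ for all $x\in X$ and all $\gamma\in\Gamma$ of
infinite order.
\end{proposition}

\begin{proof}
Put $\ell=d(x,\gamma x)$. As $\gamma$ is diagonalizable, it has an eigenvalue
$\lambda$ which is not a root of unity. This is a unit of degree $f\le nD$
over $\QQ$, which we regard as a complex number. By (b) and (c), all its
conjugates have modulus at most $e^\ell$. Let $s=4f^2$ and $N=24^2s$. It is
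enough to prove that $e^{\ell Nf}>2$, so suppose otherwise.

The distinct numbers $\lambda,\lambda^2,\dots,\lambda^N$ then lie in the
square $[-2,2]^2$. Cut it into $24^2$ squares of side $1/6$. One of these
contains $s$ of our numbers, say $t_1,\dots,t_s$, and their mutual distances
are less than $1/4$. Now $\xi=V(t_1,\dots,t_s)$ is a non-zero algebraic
integer. Bounding it by \eqref{hadamard} at the other embeddings of
$\QQ(\lambda)$, we get
\[
1\le |N_{\QQ(\lambda)/\QQ}(\xi)|^{1/\binom s2}
<\tfrac14\, s^{f/(s-1)}\,e^{\ell Nf}\le\tfrac12\,s^{f/(s-1)} .
\]
This is absurd, since $s^f=(2f)^{2f}\le2^{2f^2}\le2^{s-1}$.
\end{proof}

\section{Arithmetic commutation lemma}

In this section $\Gamma\subset G$ is uniform, irreducible and arithmetic. We
first check that tame elements are plentiful. Put $q=J^n$.

\begin{lemma}\label{power}
Every $\gamma\in\Gamma$ has a tame power $\gamma^j$ with $1\le j\le q$.
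\end{lemma}

\begin{proof}
If $\gamma$ is not tame then, for some $1\le i<J$, the element $\gamma^i$ has
fewer distinct eigenvalues than $\gamma$. This step can be taken at most $n-1$
times.
\end{proof}

To prove Theorem \ref{commute} we set $m=\binom J2$ and use the polynomial
\[
W(t)=\frac{V(1,t,\dots,t^{J-1})}{(t-1)^m}
=\prod_{0\le i<j<J}\frac{t^j-t^i}{t-1}\ \in\ZZ[t].
\]
Its non-zero roots are roots of unity of order less than $J$, and
\eqref{hadamard} gives
\begin{equation}\label{W}
|t-1|^m\,|W(t)|\le J^{J/2}\qquad\text{when }|t|=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{commute}]
Let $a,b$ be tame and move $x$ by at most $R=\eps D\ge1$, where $\eps$ will be
chosen below. Let $\lambda,\mu$ be eigenvalues of $a,b$ respectively, and let
$P,Q$ be the corresponding spectral projections on $\fh\otimes_k\overline k$.
As $a$ and $b$ are diagonalizable, it suffices to show that $PQ=QP$. Let
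$\lambda'$ and $\mu'$ run over the other eigenvalues of $a$ and $b$, without
multiplicity. Then
\[
\alpha P=\prod_{\lambda'}(a-\lambda'),\qquad
\beta Q=\prod_{\mu'}(b-\mu'),
\]
where $\alpha=\prod_{\lambda'}(\lambda-\lambda')$ and
$\beta=\prod_{\mu'}(\mu-\mu')$. Let $\Theta$ be the list of all the quotients
$\lambda'/\lambda$ and $\mu'/\mu$; it has fewer than $2n$ terms. Take an
eigenvalue $z$ of $\alpha\beta(PQ-QP)$ and put
\[
\xi=z^m\prod_{\theta\in\Theta}W(\theta).
\]
By (a), $\xi$ is an algebraic integer. Let $L$ be a finite extension of $k$
containing $z$ and the eigenvalues of $a$ and $b$. We bound $|\tau\xi|$ for an
embedding $\tau\colon L\to\CC$, according to its restriction $\sigma$ to $k$.

Suppose that $\sigma$ is compact. By (b), the eigenvalues of $a$ and $b$ on
$\fh_\sigma$ have modulus $1$, and $\tau$ carries $P,Q$ to orthogonal
projections. It therefore carries $2P-1$ and $2Q-1$ to unitary operators, and
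\[
PQ-QP=\tfrac14\bigl((2P-1)(2Q-1)-(2Q-1)(2P-1)\bigr)
\]
to an operator of norm at most $1/2$. Hence
$|\tau z|\le\frac12|\tau(\alpha\beta)|=\frac12\prod_\theta|\tau\theta-1|$.
By \eqref{W} and \eqref{J},
\[
|\tau\xi|\le2^{-m}\prod_{\theta\in\Theta}|\tau\theta-1|^m|W(\tau\theta)|
\le2^{-m}J^{nJ}\le\tfrac12 .
\]

Suppose that $\sigma$ is non-compact. By (c), the operators
$a^{\pm1},b^{\pm1}$ have norm at most $e^R$ on $\fh_\sigma$, so
$|\tau z|\le2(2e^R)^{2n}$ and $|\tau\theta|\le e^{2R}$. Since $R\ge1$, and $m$
and $W$ depend only on $n$, this gives $|\tau\xi|\le e^{C_1R}$ with $C_1>0$
depending only on $n$.

Take $\eps=1/(2n(C_1+1))$. Each $\sigma$ has $[L:k]$ extensions to $L$, and at
most $n$ of the $\sigma$ are non-compact, so
\[
|N_{L/\QQ}(\xi)|^{1/[L:k]}\le 2^{n-D}e^{nC_1R}\le2^{-D}e^{n(C_1+1)R}
=2^{-D}e^{D/2}<1 .
\]
Thus $\xi=0$. Tameness says that no $W(\theta)$ vanishes, so $z=0$. As $z$ was
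an arbitrary eigenvalue, $PQ-QP$ is nilpotent. Finally $D\ge1/\eps>n$, so
there is a compact embedding. There $PQ-QP$ is skew-Hermitian as well as
nilpotent, so it is zero.
\end{proof}

\section{Uniform growth of neighborhoods}

We construct a $\Lambda$-invariant vector field on $X$ of length at most $1$
and divergence at least $\delta$.

\begin{proof}[Proof of Theorem \ref{growth}]
Extend the inner product of $\fg$ to the exterior algebra $\bigwedge\fg$.
Again $K$ acts orthogonally and $\fp$ acts by symmetric operators, so the
orthogonal complement $E$ of the $G$-fixed vectors is $G$-invariant. A
generator of the line $\bigwedge^{\dim\fz}\fz$ is not fixed by $G$, because
$\fz$ is not an ideal. Its component $v$ in $E$ is therefore non-zero, and
$\Lambda$ preserves the line $\RR v$. Define
\[
u\colon X\to\RR,\qquad u(gK)=\log\|g^{-1}v\| .
\]
Elements of $\Lambda$ change $u$ by additive constants, so $\nabla u$ is
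$\Lambda$-invariant.

Fix $g\in G$ and put $w=g^{-1}v/\|g^{-1}v\|$. For a unit vector $Z\in\fp$, the
restriction of $u$ to the geodesic $t\mapsto g\exp(tZ)K$ is
$\frac12\log\langle e^{-2tZ}w,w\rangle$ plus a constant. Its first two
derivatives at $t=0$ are
\[
-\langle Zw,w\rangle\qquad\text{and}\qquad
2\bigl(\|Zw\|^2-\langle Zw,w\rangle^2\bigr).
\]
The first formula gives $|\nabla u|\le C_2$, with $C_2>0$ depending only on
$X$. The second gives, for an orthonormal basis $(Z_i)$ of $\fp$,
\[
\operatorname{div}\nabla u\,(gK)
=2\sum_i\bigl(\|Z_iw\|^2-\langle Z_iw,w\rangle^2\bigr).
\]
View the right-hand side as a function of $w$ on the unit sphere of $E$. By
Cauchy--Schwarz it is non-negative, and it vanishes only if $w$ is an
eigenvector of every $Z_i$. The line $\RR w$ would then be invariant under
$\fg=\fp+[\fp,\fp]$, and since $\fg=[\fg,\fg]$ the vector $w$ would be fixed
by $G$. This is impossible in $E$. By compactness of the sphere,
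$\operatorname{div}\nabla u\ge c_2$ with $c_2>0$ depending only on $X$.

Let $\delta=c_2/C_2$, and let $\phi_t$ be the flow of $C_2^{-1}\nabla u$. It
has speed at most $1$, so it is defined for all time and
$\phi_t(T)\subset T^{+t}$. The diffeomorphism $\phi_t$ commutes with
$\Lambda$, and its Jacobian is at least $e^{\delta t}$ by Liouville's formula.
Hence
$\vol(\Lambda\bs T^{+t})\ge\vol(\Lambda\bs\phi_t(T))
\ge e^{\delta t}\vol(\Lambda\bs T)$.
\end{proof}

The subspaces to which we apply this are the fixed spaces
$\fz_a=\ker(a-1)\subset\fg$ of elements $a\in G$.

\begin{lemma}\label{notideal}
If $a\neq1$ then $\fz_a$ is not an ideal.
\end{lemma}

\begin{proof}
Otherwise $\fg=\fz_a\oplus\fg'$ for a non-zero ideal $\fg'$, and the analytic
function $g\mapsto\det\bigl((g-1)|_{\fg'}\bigr)$ is non-zero at $a$. But it
vanishes on $\exp(\fg)$, since $\operatorname{ad}Y$ has a non-zero kernel in
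$\fg'$ for every $Y\in\fg$. As $G$ is connected, it vanishes identically.
\end{proof}

\section{Volume of the thin part}

\subsection{Proof of Theorem \ref{thin}}
Let $\mathcal Z$ be the set of subspaces $\fz_a$ with
$a\in\Gamma\setminus\{1\}$ tame. For $\fz\in\mathcal Z$ and $r>0$ consider the
open set
\[
T_\fz(r)=\{x\in X:\ d(x,ax)<r\text{ for some tame }a\in\Gamma
\text{ with }\fz_a=\fz\},
\]
and let $\nu_r(x)$ be the number of $\fz\in\mathcal Z$ with $x\in T_\fz(r)$.
Tameness is invariant under conjugation, so $\Gamma$ acts on $\mathcal Z$ and
$\gamma T_\fz(r)=T_{\gamma\fz}(r)$. Thus $\nu_r$ is a function on $M$. If
$\Gamma_\fz$ denotes the stabilizer of $\fz$, unfolding gives
\[
\int_M\nu_r=\sum_{\fz\in\Gamma\bs\mathcal Z}
\vol\bigl(\Gamma_\fz\bs T_\fz(r)\bigr).
\]
The triangle inequality shows that $T_\fz(r)^{+t}\subset T_\fz(r+2t)$. By
Lemma \ref{notideal} we can apply Theorem \ref{growth} to each term of the
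sum, and we obtain
\begin{equation}\label{nu}
\int_M\nu_r\le e^{-\delta t}\int_M\nu_{r+2t}\qquad(r,t>0).
\end{equation}

Let $t=(\eps D-qR)/2$. We claim that
$\vol(M_{<R})\le2^ne^{-\delta t}\vol(M)$, which is the theorem with
$c=\delta\eps/2$ and $C=\delta q/2$. The claim is trivial for $t\le0$, so
assume $t>0$; then $\eps D\ge1$. By Theorem \ref{commute}, the tame elements
$a$ moving a given point by less than $\eps D$ commute. They have a common
eigenbasis in $\fg_\CC$, and each $\fz_a\otimes\CC$ is spanned by a subset of
this basis. Hence $\nu_{\eps D}\le2^n$ everywhere. On the other hand
$\nu_{qR}\ge1$ on $M_{<R}$ by Lemma \ref{power}, because the positive powers
of an element of infinite order are non-trivial. So \eqref{nu} yields
\[
\vol(M_{<R})\le\int_M\nu_{qR}\le e^{-\delta t}\int_M\nu_{\eps D}
\le2^ne^{-\delta t}\vol(M),
\]
as claimed. \qed

\subsection{Moments of the displacement}
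For any uniform lattice $\Gamma\subset\Isom(X)$ we define a function on
$\Gamma\bs X$ by
\[
\rho_\Gamma(x)=\min\bigl(1,\ \inf\{d(x,\gamma x):\gamma\in\Gamma
\text{ of infinite order}\}\bigr).
\]

\begin{corollary}\label{moments}
Let $s>0$, and let $\Gamma\subset\Isom(X)$ be a uniform lattice such that
$\Gamma\cap G$ is arithmetic. The mean value of $\rho_\Gamma^{-s}$ on
$\Gamma\bs X$ is bounded in terms of $X$ and $s$ alone.
\end{corollary}

\begin{proof}
Suppose first that $\Gamma$ is irreducible and contained in $G$. We have
$\rho_\Gamma=1$ outside $M_{<1}$, and $\rho_\Gamma\ge c_0D^{-3}$ on $M_{<1}$
by Proposition \ref{systole}. By Theorem \ref{thin} the mean value is at most
\[
1+c_0^{-s}D^{3s}\cdot2^ne^{C-cD},
\]
which is bounded independently of $D$.

In general, let $\Gamma^\circ=\Gamma\cap G$ and $\iota=[\Isom(X):G]$. Embed
$\Gamma^\circ$ with finite index in $\Gamma_1\times\dots\times\Gamma_l$ as in
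\ref{s:lattices}, and write $X=X_1\times\dots\times X_l$ accordingly. The
$\Gamma_i$ may have torsion, which was allowed above. If $\gamma\in\Gamma$ has
infinite order then $\gamma^j\in\Gamma^\circ$ for some $1\le j\le\iota$, and
some component of $\gamma^j$ has infinite order. Therefore
\[
\iota\,\rho_\Gamma(x)\ge\min_i\rho_{\Gamma_i}(x_i)
\ge\prod_i\rho_{\Gamma_i}(x_i).
\]
Mean values do not change on passing to a finite cover, and
$\Gamma^\circ\bs X$ covers both $\Gamma\bs X$ and $\prod_i\Gamma_i\bs X_i$.
So the mean of $\rho_\Gamma^{-s}$ is at most $\iota^s$ times the product of
the means of the $\rho_{\Gamma_i}^{-s}$. These are bounded by the first case,
and $G$ has only finitely many product decompositions.
\end{proof}

\section{Homotopy type}\label{s:nerve}

Theorem \ref{main} is the combination of Corollary \ref{moments}, for
$s=\dim X$, with the following form of \cite[Proposition 6.1]{FHR}, whose
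proof we include.

\begin{proposition}
Let $M=\Gamma\bs X$ be a closed manifold, with $\Gamma$ torsion-free, and let
$s=\dim X$. Then $M$ is homotopy equivalent to a simplicial complex with at
most $A'\int_M\rho_\Gamma^{-s}$ simplices, and at most $B$ at each vertex,
where $A'$ and $B$ depend only on $X$.
\end{proposition}

\begin{proof}
The function $r=\rho_\Gamma/20$ is positive and $\frac1{10}$-Lipschitz on $M$,
and distinct lifts to $X$ of a point $p$ are at least $20r(p)$ apart. In
particular, for $t\le10r(p)$ the open ball $B(p,t)$ is embedded, and its
volume is comparable to $t^s$, with constants depending only on $X$. Choose a
maximal set $S\subset M$ for which the balls $B(p,r(p))$, $p\in S$, are
disjoint. It is finite because $M$ is compact. Put $U_p=B(p,3r(p))$, and let
$\mathcal N$ be the nerve of the family $(U_p)_{p\in S}$.

\emph{The $U_p$ cover $M$.} Given $x\in M$, maximality provides $p\in S$ with
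$d(x,p)<r(x)+r(p)\le2r(p)+d(x,p)/10$, and then $d(x,p)<3r(p)$.

\emph{The nerve is homotopy equivalent to $M$.} A lift of $U_p$ is a convex
ball in $X$ of diameter at most $6r(p)$, at distance at least $14r(p)$ from
the other lifts. So two points of $U_p$ are joined by a unique minimizing
geodesic of $M$, which lies in $U_p$. It follows that every non-empty
intersection of the $U_p$ lifts to a convex subset of $X$, and is
contractible. The nerve theorem \cite[Corollary 4G.3]{Hatcher} states that a
paracompact space is homotopy equivalent to the nerve of any open cover whose
non-empty finite intersections are contractible.

\emph{The degrees are bounded.} Fix $p\in S$. If $U_{p'}$ meets $U_p$ then
$d(p,p')<3(r(p)+r(p'))$, so $|r(p)-r(p')|\le\frac3{10}(r(p)+r(p'))$. This
gives $r(p)/2\le r(p')\le2r(p)$ and $d(p,p')<9r(p)$. The balls $B(p',r(p)/2)$
are thus disjoint and contained in $B(p,10r(p))$. Comparing volumes, the
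number of such $p'$ is at most a constant $B_0$ depending only on $X$, and $p$
lies in at most $B=2^{B_0}$ simplices.

\emph{The number of simplices.} On $B(p,r(p))$ we have
$\rho_\Gamma\le22r(p)$, so the integral of $\rho_\Gamma^{-s}$ over this ball
is at least a constant $c_3>0$ depending only on $X$. These balls are
disjoint, so $\mathcal N$ has at most
$B|S|\le Bc_3^{-1}\int_M\rho_\Gamma^{-s}$ simplices.
\end{proof}

\end{document}
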